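# A short proof of the capacity theorem for the three-receiver Gaussian broadcast channel with receiver message side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Asadi, Ong and Johnson gives the capacity region, and an optimal code, for 48 side-information configurations of the three-receiver Gaussian broadcast channel. Their proof treats six groups of configurations separately. We show that all 48 regions are given by one formula, with one inequality for each acyclic set of receivers. We prove it with one converse and one nearest-neighbour decoder. The same argument gives the other four configurations they solved, and the group-leader case of their conjecture for any number of receivers.

## 1. The theorem and earlier proofs

### Model

Receiver $i\in\{1,\dots,K\}$ observes $Y_i=X+Z_i\in\mathbb R^n$. The noise $Z_i$ has i.i.d. $\mathcal N(0,N_i)$ entries, where $0<N_1\le\dots\le N_K$. The input $X$ is a function of independent uniform messages $M_j\in\{0,1\}^{\lfloor nR_j\rfloor}$ and satisfies $\mathbb E\|X\|^2\le nP$, with $P>0$.

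Receiver $i$ wants $M_i$ and already knows $M_j$ for $j\in O_i$, where $i\notin O_i$. The capacity region is the closure of the set of rate vectors for which the average error probability can be made to tend to zero.

Draw an arc $i\to j$ when $j\in O_i$. A set of receivers is *acyclic* if it contains no directed cycle. Logarithms are to base 2, and we write
$$C(x)=\tfrac12\log(1+x),\quad R(A)=\sum_{j\in A}R_j,\quad M_A=(M_j)_{j\in A},\quad U_i=\{i,\dots,K\}\setminus O_i .$$

### Statement

For $K=3$, the *group* of a configuration is determined by which of the arcs $2\to1$, $3\to1$, $3\to2$ are present. The other three arcs are arbitrary, so each group has eight members.

In the table below, the $x_\ell(\cdot)$ are independent codebooks with i.i.d. $\mathcal N(0,P_\ell)$ entries. The powers of the codebooks in a row are nonnegative and sum to $P$. The column $t$ is explained in Section 2.

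| Group | Arcs | $t$ | Codeword | Inequalities |
|---|---|---|---|---|
| 1 | none | 1,2,3 | $x_1(m_1)+x_2(m_2)+x_3(m_3)$ | $R_1\le C(\frac{P_1}{N_1})$, $R_2\le C(\frac{P_2}{P_1+N_2})$, $R_3\le C(\frac{P_3}{P_1+P_2+N_3})$ |
| 2 | $3\to2$ | 1,3,3 | $x_1(m_1)+x_3(m_2,m_3)$ | $R_1\le C(\frac{P_1}{N_1})$, $R(U_2)\le C(\frac{P_3}{P_1+N_2})$, $R_3\le C(\frac{P_3}{P_1+N_3})$ |
| 3 | $2\to1$ | 2,2,3 | $x_2(m_1,m_2)+x_3(m_3)$ | $R(U_1\setminus\{3\})\le C(\frac{P_2}{N_1})$, $R_2\le C(\frac{P_2}{N_2})$, $R_3\le C(\frac{P_3}{P_2+N_3})$ |
| 5 | $2\to1$, $3\to2$ | 2,3,3 | $x_2(m_1,m_2)+x_3(m_2,m_3)$ | $R(U_1)\le C(\frac{P}{N_1})$, $R_1\le C(\frac{P_2}{N_1})$, $R(U_2)\le C(\frac{P}{N_2})$, $R_3\le C(\frac{P_3}{P_2+N_3})$ |
| 6 | $2\to1$, $3\to1$ | 3,2,3 | $x_2(m_1,m_2)+x_3(m_1,m_3)$ | $R(U_1)\le C(\frac{P}{N_1})$, $R_2\le C(\frac{P_2}{N_2})$, $R_3\le C(\frac{P_3}{P_2+N_3})$ |
| 8 | all three | 3,3,3 | $x_3(m_1,m_2,m_3)$ | $R(U_i)\le C(\frac{P}{N_i})$ for $i=1,2,3$ |

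Call a three-receiver configuration *exceptional* if $O_1=\emptyset$, $2\to3$ and $3\to2$. Groups 2, 5 and 8 each contain one. For these, replace the arguments $m_2,m_3$ of the codebooks by the single argument $w=m_2\oplus m_3$, padding the shorter message with zeros. Also replace $R(U_1)$ by $R_1+\max(R_2,R_3)$.

**Theorem 1** ([1, Theorem 1]). *For each of these 48 configurations, the capacity region is the set of nonnegative rate triples that satisfy the listed inequalities for some choice of powers. The listed code achieves it.*

In [1] the region is written as the closure of the one with strict inequalities. The two are equal: scale the rates by any $\lambda<1$, and perturb the powers in the row so that all are positive.

### Earlier proofs

The proof in [1], like that in its conference version [2], goes group by group. Achievability uses successive decoding at some receivers and simultaneous typicality decoding at others, with separate lists of error events. The converse in [1] has five cases. Two are entropy-power computations. The other three invoke Bergmans' converse [3], the two-receiver capacity region with side information [4], and the outer bound of Yoo, Liu and Xue [5].

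Sima and Chen [6] independently solved 46 configurations, including 44 of these 48. They use rate splitting, dirty-paper coding, Fourier–Motzkin elimination and a case analysis. I know of no later simplification.

### What is new

We attach an interval of codebook layers to each message. All the regions then take the single form (1) below, in which the same set $A$ indexes an error event and the matching converse bound. This simplifies both halves of the proof.

- **One converse.** An arbitrary code determines a power split that satisfies all the inequalities at once, for every side-information graph.
- **One decoder.** Every receiver makes one nearest-neighbour search, analysed by one union bound. There is no successive cancellation, rate splitting or dirty-paper coding.

The groups appear only at the end, when the formula is written out.

The codebooks are those of [1]. The use of entropy power is due to Bergmans [3], and decoding along an acyclic set comes from [7] and [5]. Sima and Chen [6, Theorem 3] combined these two ideas for a chain of disjoint acyclic sets, choosing a power split for each chain. Here one split serves all acyclic sets, including overlapping ones.

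No capacity theorem is assumed. Besides Fano's inequality and basic properties of entropy, we use only the conditional entropy power inequality [8, p. 22], which [1] also uses.

**EPI.** *Let $Y\in\mathbb R^n$ have finite differential entropy given a finitely valued variable $M$. Let $Z$ be independent of $(Y,M)$, with i.i.d. $\mathcal N(0,\nu)$ entries. Then*
$$2^{2h(Y+Z\mid M)/n}\ge 2^{2h(Y\mid M)/n}+2\pi e\nu .$$

## 2. One formula

Sections 2–4 allow any $K$. Let $t(j)$ be the last receiver that wants or knows $M_j$, and give message $j$ the interval of *layers* $I_j$:
$$t(j)=\max\{i: i=j\text{ or }j\in O_i\},\qquad I_j=\{j,\dots,t(j)\}.$$
Give layer $\ell$ a power $P_\ell\ge0$, and put $p_\ell=P_1+\dots+P_\ell$ and $p_0=0$. For a nonempty set $A$ of receivers, always write $a=\min A$, and define
$$L(A)=\bigcup_{j\in A}I_j,\qquad Q(A)=\sum_{\ell\in L(A)}P_\ell .$$
Our inequality is
$$\boxed{\,R(A)\le c(A):=C\!\left(\frac{Q(A)}{N_a+p_{a-1}}\right).}\tag{1}$$

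Layer $\ell$ is *active* if $\ell=t(j)$ for some $j$. A *power split* is a choice of powers that sum to $P$ and vanish on inactive layers. Let $\mathcal R$ be the set of nonnegative rate vectors for which some power split satisfies (1) for every acyclic $A$. It is closed, because the set of power splits is compact.

Call $A$ *connected* if every $k\in A\setminus\{a\}$ lies in $I_j$ for some smaller $j\in A$. In that case $L(A)=\{a,\dots,b\}$ with $b=\max_{j\in A}t(j)$, so
$$c(A)=\frac12\log\frac{N_a+p_b}{N_a+p_{a-1}}.\tag{2}$$

**Lemma 2.** *For any nonnegative powers, if (1) holds for all connected acyclic sets, then it holds for all acyclic sets.*

*Proof.* Use induction on $|A|$. Suppose connectedness fails at $k$, and put $B=\{j\in A:j<k\}$ and $D=A\setminus B$. Then $L(B)\subseteq\{a,\dots,k-1\}$ and $L(D)\subseteq\{k,\dots,K\}$. With $\nu=N_a+p_{a-1}$, this gives $Q(A)=Q(B)+Q(D)$ and $N_k+p_{k-1}\ge\nu+Q(B)$. Hence
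$$R(A)\le c(B)+c(D)\le C\Big(\frac{Q(B)}{\nu}\Big)+C\Big(\frac{Q(D)}{\nu+Q(B)}\Big)=c(A).\qquad\blacksquare$$

## 3. Converse

**Proposition 3.** *For every side-information graph, the capacity region is contained in $\mathcal R$.*

*Proof.* Take codes of rate vector $R$ with error probability $\varepsilon_n\to0$. For a set $S$ of messages, define $q_i(S)$ by
$$h(Y_i\mid M_S)=\frac n2\log\big(2\pi e\,(N_i+q_i(S))\big).$$
These numbers have three properties.

- $0\le q_i(S)\le P$, since $h(Z_i)\le h(Y_i\mid M_S)\le h(Y_i)$ and the Gaussian maximises entropy for a given power.
- $q_i(S)$ is nonincreasing in $S$, since conditioning reduces entropy.
- $q_i(S)$ is nondecreasing in $i$. This is the EPI: jointly with the messages, $Y_{i+1}$ is distributed as $Y_i$ plus independent noise of variance $N_{i+1}-N_i$.

Let $A$ be acyclic, and let $S$ contain $A$ and every $O_j$ with $j\in A$. An observer who has $Y_a$ and $M_{S\setminus A}$ can recover $M_A$ as follows. It simulates each $Y_j$, $j\in A$, by adding noise to $Y_a$. It then runs the decoders of $A$ in an order in which each comes after the members of $A$ whose messages it knows, using earlier outputs as side information.

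This succeeds whenever each decoder would succeed with correct side information, so it fails with probability at most $K\varepsilon_n$. For any $T\subseteq S\setminus A$, Fano's inequality gives
$$nR(A)-o(n)\le I(M_A;Y_a\mid M_{S\setminus A})\le h(Y_a\mid M_T)-h(Y_a\mid M_S).$$
That is,
$$R(A)\le\frac12\log\frac{N_a+q_a(T)}{N_a+q_a(S)}+o(1).\tag{3}$$

Now choose the powers. Put
$$S_\ell=\{j:t(j)>\ell\},\qquad p_0=0,\qquad p_\ell=q_\ell(S_\ell)\ \ (0<\ell<K),\qquad p_K=P.$$
The sets $S_\ell$ shrink as $\ell$ grows, so the three properties give $P_\ell:=p_\ell-p_{\ell-1}\ge0$.

Let $A$ be connected and acyclic, with $b=\max_{j\in A}t(j)$. Every message $k$ wanted or known by a member of $A$ has $t(k)\ge a$, and $S_b$ is disjoint from $A$. So (3) applies with $S=S_{a-1}$ and $T=S_b$. Since $a-1<a\le b$, the first and third properties give
$$q_a(S_b)\le p_b,\qquad q_a(S_{a-1})\ge p_{a-1}.$$
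By (2), therefore, $R(A)\le c(A)+o(1)$. Pass to a subsequence of block lengths along which the powers converge. By Lemma 2, the limiting powers satisfy (1) for every acyclic $A$.

Finally, if layer $\ell$ is inactive, then $\ell<K$ and every $I_j$ containing $\ell$ also contains $\ell+1$. Moving its power to layer $\ell+1$ decreases no numerator in (1) and increases no denominator. Doing this in increasing order of $\ell$ produces a power split. So $R\in\mathcal R$. $\blacksquare$

## 4. Achievability

We use the standard random-coding estimate (compare [9]) and include its proof.

**Lemma 4.** *Let $V,V_1,\dots,V_J\in\mathbb R^n$ have i.i.d. $\mathcal N(0,Q)$ entries, and let $W$ have i.i.d. $\mathcal N(0,\nu)$ entries. Suppose $V,W,V_k$ are independent for each $k$. If $J\le2^{nr}$ with $r<C(Q/\nu)$, then*
$$\Pr\big(\|V+W-V_k\|\le\|W\|\text{ for some }k\big)\to0 .$$

*Proof.* Let $\varphi_s$ be the density of $\mathcal N(0,sI_n)$. The $k$th event says that $\varphi_\nu(V+W-V_k)\ge\varphi_\nu(W)$. Given $(V,W)$, the left side has mean $\varphi_{Q+\nu}(V+W)$. By Markov's inequality and the union bound, the probability is at most
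$$\mathbb E\min\Big\{1,\ 2^{nr}\,\frac{\varphi_{Q+\nu}(V+W)}{\varphi_\nu(W)}\Big\}.$$
By the law of large numbers, $\frac1n\log$ of the density ratio tends to $-C(Q/\nu)$ in probability. So the expectation tends to zero. $\blacksquare$

The *interval condition* is
$$j<i\le t(j)\ \Longrightarrow\ j\in O_i.\tag{I}$$

**Proposition 5.** *Assume (I), and assume that either every $U_i$ is acyclic or the configuration is exceptional. Suppose some power split satisfies (1) for every acyclic $A$ with $A\subseteq U_a$. Then $R$ is in the capacity region. This holds even if the $N_i$ are not in increasing order.*

*Proof.* It suffices to achieve $\lambda R$ for each $0<\lambda<1$. After this scaling, perturb the active powers so that they are all positive and have total $P'<P$. For a small perturbation, all the assumed inequalities are strict. This follows from continuity if $R(A)>0$, and from $Q(A)\ge P_{t(a)}>0$ if $R(A)=0$.

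*Code.* Suppose first that every $U_i$ is acyclic. For each layer $\ell$ and each value of $(m_j:\ell\in I_j)$, draw an independent vector with i.i.d. $\mathcal N(0,P_\ell)$ entries. Write $x_\ell(m)$ for the vector selected by $m$, and send
$$X=\sum_\ell x_\ell(m).$$

*Decoder.* By (I), every message that occurs in a layer $\ell\ge i$ either is known to receiver $i$ or has its index in $U_i$. Receiver $i$ fixes the messages it knows, minimises
$$\Big\|Y_i-\sum_{\ell\ge i}x_\ell(m')\Big\|$$
over $(m'_j)_{j\in U_i}$, and outputs $m_i'$.

*Errors.* Fix the transmitted $m$. Sort the candidates with $m'_i\ne m_i$ by the set $A=\{j\in U_i:m'_j\ne m_j\}$. This set is acyclic and has minimum $i$. It accounts for at most $2^{nR(A)}$ candidates, each of which selects a different codebook entry from $m$ in exactly the layers $L(A)$. Put
$$W=Z_i+\sum_{\ell<i}x_\ell(m),\qquad V=\sum_{\ell\in L(A)}x_\ell(m),\qquad V_{m'}=\sum_{\ell\in L(A)}x_\ell(m').$$
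These three vectors are independent. The true candidate has distance $\|W\|$, and $m'$ has distance $\|V+W-V_{m'}\|$. Lemma 4 applies with $Q=Q(A)$ and $\nu=N_i+p_{i-1}$, because its hypothesis is exactly $R(A)<c(A)$. Summing over the finitely many sets $A$ shows that the expected error probability $\delta_n$ tends to zero.

*The exceptional case.* Here $t(2)=t(3)=3$. Index layer $\ell$ by $m_1$ if $\ell\le t(1)$ and by $w=m_2\oplus m_3$ if $\ell\ge2$, using both when both hold. For $i=2,3$ we have $U_i=\{i\}$, and a wrong $m_i'$ changes $w$. So the analysis of these two receivers is unchanged.

Receiver 1 searches over $(m_1',w')$, and its wrong candidates fall into two classes.

- At most $2^{nR_1}$ have $w'=w$. Lemma 4 applies with $Q=Q(\{1\})$ and $\nu=N_1$, as before.
- At most $2^{n(R_1+\max(R_2,R_3))}$ have $w'\ne w$, and these change every layer. Lemma 4 applies with $Q=P'$ and $\nu=N_1$, since the inequalities for $\{1,2\}$ and $\{1,3\}$ give $R_1+\max(R_2,R_3)<C(P'/N_1)$.

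*Fixing the codebook.* By Markov's inequality, the codebook's average power exceeds $P$ with probability at most $P'/P<1$. Its error probability exceeds $\sqrt{\delta_n}$ with probability at most $\sqrt{\delta_n}$. For large $n$, some codebook avoids both events. $\blacksquare$

## 5. Proof of Theorem 1

For $K=3$, condition (I) says that $3\to1$ implies $2\to1$. This describes exactly the six groups in the table.

No arc leaves $i$ within $U_i$, so a cycle in $U_i$ must avoid $i$. This is possible only when $i=1$ and the configuration is exceptional. Propositions 3 and 5 therefore show that the capacity region is $\mathcal R$. The code of Proposition 5, with its zero-power inactive layers omitted, is the listed code.

It remains to write out (1). By Lemma 2, only connected acyclic sets matter. In such a set, (I) gives every member other than $a$ an arc to a smaller member, and hence a path to $a$. Acyclicity then forces $A\subseteq U_a$. Now apply (2).

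- **$a=3$.** The only set is $\{3\}$.
- **$a=2$.** If $t(2)=2$, the only set is $\{2\}$. If $t(2)=3$, every set has $b=3$, and the largest is $U_2$.
- **$a=1$, groups 1 and 2.** The only set is $\{1\}$.
- **$a=1$, group 3.** Every set has $b=2$, and the largest is $U_1\setminus\{3\}$.
- **$a=1$, groups 5, 6 and 8.** Every set has $b=3$, except that $\{1\}$ has $b=2$ in group 5. The inequalities with $b=3$ follow from $R(U_1)\le C(P/N_1)$, which itself follows from (1) for $U_1$. In the exceptional case, the two acyclic sets $\{1,2\}$ and $\{1,3\}$ take the place of $U_1$.

These are the inequalities in the table. $\blacksquare$

## 6. Two by-products

Neither result below is needed for Theorem 1.

**Corollary 6.** *For any $K$, if (I) holds and every $U_i$ is acyclic, then the capacity region is $\mathcal R$.*

*Proof.* Combine Propositions 3 and 5. $\blacksquare$

A *group leader* in [1] is a configuration in which every arc goes to a smaller index, so all its sets are acyclic. Condition (I) is the hypothesis of [1, Conjecture 1], and our code is that paper's "Codebook Construction A". Corollary 6 thus proves the group-leader case of the conjecture for every $K$. Beyond $K=3$, [1] proves one four-receiver instance.

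The next result gives the four further configurations solved in [1, Section IV].

**Corollary 7.** *Let $K=3$, $O_2=\{3\}$ and $O_3=\{1,2\}$, with $O_1$ arbitrary. The capacity region consists of the nonnegative triples such that, for some $s\in[0,P]$,*
$$R_1\le C\Big(\frac{s}{N_1}\Big),\quad R_2\le C\Big(\frac{P-s}{s+N_2}\Big),\quad R_3\le C\Big(\frac P{N_3}\Big),\quad R(\{1,3\}\setminus O_1)\le C\Big(\frac P{N_1}\Big).$$

*Proof.* For the converse, put $s=q_1(\{2,3\})\le q_2(\{2,3\})$ and $E=\{1,2,3\}$. Apply (3) with $(A,T,S)$ equal to
$$(\{1\},\{2,3\},E),\quad(\{2\},\emptyset,\{2,3\}),\quad(\{3\},\emptyset,E),\quad(\{1,3\}\setminus O_1,\emptyset,E),$$
and pass to a subsequence along which $s$ converges.

For achievability, exchange the labels 2 and 3. The graph is then in group 5, and Proposition 5 applies because it does not need ordered noises. With powers $(0,s,P-s)$, its requirements in the original labels are among the four displayed inequalities and $R_1+R_2\le C(P/N_1)$. The last follows by adding the first two, since $N_2\ge N_1$. $\blacksquare$

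This recovers all 52 three-receiver capacity regions of [1]. I make no claim to settle the other 12 configurations, or the conjecture for $K>3$ beyond Corollary 6.
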